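\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,mathrsfs,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmi}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{eg}[thm]{Example}
\newtheorem{remi}{Remark}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathbb A}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Fp}{\overline{\mathbb F}_p}
\newcommand{\OC}{\mathcal O_{\mathbb C_p}}
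\newcommand{\mc}{\mathcal}
\newcommand{\ms}{\mathscr}
\newcommand{\mf}{\mathfrak}
\newcommand{\mb}{\mathbf}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\K}{\mathsf K}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\et}{\mathrm{\acute et}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\der}{\mathrm{der}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\syn}{\mathrm{syn}}
\newcommand{\Ainf}{A_{\mathrm{inf}}}
\newcommand{\BdR}{B^+_{\mathrm{dR}}}
\newcommand{\Rep}{\mathbf{Rep}_{\Z_p}}
\newcommand{\Vect}{\mathbf{Vect}}

\title[The prismatic realization functor at parahoric level]{The prismatic realization functor for Shimura varieties of abelian type at parahoric level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Imai, Kato and Youcis constructed prismatic and syntomic realization functors on Shimura varieties of abelian type at odd primes of hyperspecial level. We construct the prismatic realization functor at every prime and every parahoric level, on the site of transversal prisms over the canonical integral model. Where the model is a local complete intersection, this site has the same $F$-crystals as the full prismatic site. We then determine the smooth open subsets on which a syntomic realization exists, and show that for odd $p$ the realization has no functorial extension to all prisms.
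\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}

A Shimura variety $\Sh_\K(\mb G,\mb X)$ is expected to carry a universal motive with $\mb G^c$-structure, where $\mb G^c$ is the cuspidal quotient of $\mb G$. This motive is out of reach, but one can try to construct its realizations. Suppose that the level at $p$ is $\mc G(\Z_p)$ for a parahoric group scheme $\mc G$. The $p$-adic \'etale realization is then a $\mc G^c(\Z_p)$-local system. Its restriction $\omega_{\K,\an}$ to the generic fiber of the completed integral model $\wh{\ms S}_\K$ should come from an object of integral $p$-adic Hodge theory on $\wh{\ms S}_\K$.

For data of abelian type, $\mc G$ reductive and $p$ odd, Imai--Kato--Youcis \cite[Theorem 1]{IKY} showed that $\omega_{\K,\an}$ comes from a prismatic $F$-crystal with $\mc G^c$-structure, and even from a prismatic $F$-gauge. Madapusi--Youcis \cite{MY} extended this to $p=2$, to pre-abelian type for odd $p$, and to all types for large $p$. These theorems all require hyperspecial level.

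At parahoric level, canonical models of abelian type in the sense of Pappas--Rapoport now exist for every $p$ \cite{PR24,DvHKZ,DY,MW}. They carry shtukas, which are objects over perfectoid rings. The difficulty in passing to imperfect prisms is that these models are usually not local complete intersections. One can use neither quasi-syntomic descent nor the classification of crystalline local systems in \cite{GR,DLMS}.

Recall that a prism $(A,I)$ is \emph{transversal} if $A/I$ is $p$-torsion-free. Write $\mf X^{\mathrm{tr}}_\Delta$ for the site of transversal prisms over $\mf X$.

\begin{thmi}[see Theorem \ref{thm:main}]\label{thmi:main}
Let $p$ be any prime. For every Shimura datum $(\mb G,\mb X)$ of abelian type, every parahoric model $\mc G$ of $\mb G_{\Q_p}$ and every $p$-adic place of the reflex field, there is an exact $\Z_p$-linear $\otimes$-functor
\[
\omega_{\K,\Delta}\colon\Rep(\mc G^c)\to\Vect^\varphi\big((\wh{\ms S}_\K)^{\mathrm{tr}}_\Delta\big)
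\]
with \'etale realization $\omega_{\K,\an}$. These functors are compatible with morphisms of Shimura data and with Hecke translations, and they form the only such family.
\end{thmi}

There is no condition on the ramification of $\mb G$, on its center, or on the connectedness of Bruhat--Tits stabilizers. On any $\Z_p$-flat quasi-syntomic formal scheme over $\wh{\ms S}_\K$ we obtain a prismatic $F$-crystal with $\mc G^c$-structure in the usual sense. This applies to $\wh{\ms S}_\K$ itself if it is a local complete intersection, for instance if it is semistable.

\medskip
\noindent\textbf{The syntomic locus.} It is natural to ask whether \cite[Theorem 1]{IKY} holds word for word at parahoric level. It does not, and we identify the obstruction. Let $W=W(\Fp)$. The Frobenius of $\omega_{\K,\Delta}$ at a point $x\in\ms S_\K(\Fp)$ gives an element $b_x\in\mc G^c(W[1/p])$. Call $x$ \emph{split} if
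\[
b_x\in\mc G^c(W)\,\lambda(p)^{-1}\,\mc G^c(W)
\]
for a cocharacter $\lambda$ of $\mc G^c_W$ in the conjugacy class of the Hodge cocharacter $\mu_h^c$.

\begin{thmi}[see Theorem \ref{thm:syn}]\label{thmi:syn}
If $\omega_{\K,\an}$ has a syntomic model over an open $\mf U\subseteq\wh{\ms S}_\K$, then every $\Fp$-point of $\mf U$ is split. If $\mf U$ is smooth, the converse holds.
\end{thmi}

At hyperspecial level the model is smooth and every point is split (for odd $p$ see \cite[Lemma 3.5]{IKY}), so the statement specializes to \cite[Theorem 1]{IKY}. The supersingular points of the modular curve of level $\Gamma_0(p)$ are not split.

\medskip
\noindent\textbf{The full prismatic site.} The restriction to transversal prisms cannot simply be dropped either.

\begin{thmi}[see Theorem \ref{thm:counter}]\label{thmi:counter}
Let $p$ be odd. There is no family of prismatic realization functors on the full sites $(\wh{\ms S}_\K)_\Delta$ which is compatible with morphisms of Shimura data. The failure occurs over an $\Fp[\varepsilon]$-point of a unitary Shimura variety of dimension four.
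\end{thmi}

\medskip
\noindent\textbf{Method of proof.} The main local result is Theorem \ref{thm:ff}. If an $F$-crystal on a normal scheme with smooth generic fiber is pulled back from a smooth scheme, then the sections of its \'etale realization are integral on every transversal prism, whatever the singularities of the special fiber. The main group-theoretic result is Proposition \ref{prop:immersion}. After a central modification, every parahoric group scheme of abelian type is a locally closed subgroup of $\GL(\Lambda)$ for a lattice $\Lambda$ in a Hodge embedding. This includes wildly ramified groups at $p=2$.

\begin{remi}
The closest earlier results at parahoric level, besides the shtukas above, are the following. Daniels \cite{Dan} treated tori. Displays over Witt vectors with $\mc G$-structure were constructed in many Hodge-type cases in \cite{KP,Pap,KPZ}. Li \cite[Appendix A]{Li} extended the Tannakian results of \cite{IKYT} to parahoric groups over smooth bases.
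\end{remi}

\begin{remi}
Several ideas below are borrowed. The use of alterations and Ogus's descent theorem to produce crystalline tensors follows \cite[Appendix A]{KMS}. Lemma \ref{lem:bounded} is a version, for arbitrary transversal prisms, of the boundedness results in \cite[\S6]{BS} and \cite{DL}. The passage from tensors to torsors through the punctured spectrum goes back to \cite{Kis,KP}, and is also used in \cite{PR24,Li}. Lemma \ref{lem:cover} is a variant of a construction of Lovering \cite{Lov}. Closed immersions of Bruhat--Tits group schemes were obtained in \cite{KZ} for odd $p$ under an $R$-smoothness hypothesis.
\end{remi}

\begin{remi}
We do not prove a Serre--Tate theorem at parahoric level, and we make no claim beyond abelian type. Theorem \ref{thmi:counter} does not exclude a non-functorial extension of an individual $\omega_{\K,\Delta}$ to all prisms.
\end{remi}

\medskip
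\noindent\textbf{Notation and conventions.}
\begin{itemize}
\item Our statements about a prism $(A,I)$ are local, so we assume $I=(d)$. We write $\phi$ for its Frobenius and put $A_\et=A[1/d]^\wedge_p$.
\item $F$-crystals are in vector bundles, with Frobenius $\Phi\colon\phi^*M[1/d]\to M[1/d]$.
\item $\Ainf$ is the perfect prism of $\OC$, and $W=W(\Fp)$.
\item An immersion is a locally closed immersion.
\end{itemize}

\section{Prismatic $F$-crystals on the transversal site}

Throughout this section $\ms X$ is a normal, flat, separated $\Z_p$-scheme of finite type with smooth generic fiber, and $\mf X$ is its $p$-adic completion.

\subsection{Transversal models}
In a transversal prism, $(p,d)$ and $(d,p)$ are regular sequences and $A$ is classically $(p,d)$-complete \cite[\S2.1]{BL}. A flat cover of a transversal prism is transversal. By \cite[\S3]{BS}, there is an exact $\otimes$-equivalence $\mathbb L\mapsto\mc D(\mathbb L)$ from $\Z_p$-local systems on $\mf X_\eta$ to $F$-crystals over the sheaf $A\mapsto A_\et$.

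\begin{defn}
A \emph{transversal model} of $\mathbb L$ is an object $\mc E$ of $\Vect^\varphi(\mf X^{\mathrm{tr}}_\Delta)$ with functorial Frobenius-equivariant isomorphisms $\mc E(A)\otimes_AA_\et\simeq\mc D(\mathbb L)(A)$. We regard $\mc E$ as a subsheaf of $\mc D(\mathbb L)$, and call $\mathbb L$ its \'etale realization.
\end{defn}

Affinoid perfectoid spaces over $\mf X_\eta$ give transversal prisms, so $\mc E$ determines $\mathbb L$.

\begin{rem}\label{rem:qsyn}
Let $\mf Y$ be $\Z_p$-flat and quasi-syntomic. For a quasiregular semiperfectoid cover of $\mf Y$, the initial prisms of the terms of the \v Cech nerve are transversal. Hence $\Vect^\varphi(\mf Y_\Delta)=\Vect^\varphi(\mf Y^{\mathrm{tr}}_\Delta)$.
\end{rem}

\begin{lem}\label{lem:inj}
For a transversal prism $A$, the map $A\to A_\et$ is injective and $A_\et/A$ is $p$-torsion-free. If a map $A\to A'$ of transversal prisms is injective modulo $(p,d)$, then $A_\et/A\to A'_\et/A'$ is injective.
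\end{lem}
\begin{proof}
The rings $A$ and $A_\et$ are $p$-complete and $p$-torsion-free, and $A/p\subseteq(A/p)[1/d]$. So $A\to A_\et$ is injective, with $p$-complete and $p$-torsion-free cokernel. Modulo $p$, this cokernel has an exhaustive increasing filtration with graded pieces $A/(p,d)$. Thus the second map is injective modulo $p$, and hence injective.
\end{proof}

\begin{defn}
A transversal model $\mc E$ is \emph{ambient} if the following exist after replacing $\ms X$ by an \'etale $\ms X$-scheme which covers the special fiber: a morphism $f\colon\ms X\to\ms Z$ to a smooth $\Z_p$-scheme, an object $\mc F$ of $\Vect^\varphi(\wh{\ms Z}_\Delta)$, and maps $\mc E\to f^*\mc F\to\mc E$ whose composite is a power of $p$.
\end{defn}

Ambient models are stable under pullbacks, duals and tensor products.

\begin{thm}\label{thm:ff}
Let $\mc E$ be an ambient model of $\mathbb L$. Then every $s\in H^0(\mf X_\eta,\mathbb L)$, viewed as a section of $\mc D(\mathbb L)$, lies in $\mc E(A)$ for every transversal prism $A$ over $\mf X$.
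\end{thm}

We prove this in \S\ref{ss:ff}.

\begin{cor}\label{cor:glue}
A local system has at most one ambient model, and morphisms of local systems preserve ambient models. The existence of an ambient model can be checked on an \'etale $\ms X$-scheme $\ms U$ which covers the special fiber.
\end{cor}
\begin{proof}
For the first two claims, apply Theorem \ref{thm:ff} to internal Homs. For the last, the two pullbacks of the model to $\ms U\times_{\ms X}\ms U$ are equal by uniqueness. \'Etale covers of $A/I$ lift to covers of $A$, and vector bundles and their morphisms descend along these \cite[Proposition 2.7]{BS}.
\end{proof}

\subsection{Valuation prisms}
A \emph{valuation prism} is a transversal prism $W(V)$, where $V$ is a valuation ring of characteristic $p$ with algebraically closed fraction field, complete for the pseudo-uniformizer $d$. Then $V^\sharp=W(V)/d$ is a valuation ring with algebraically closed fraction field and the same residue field as $V$. If $A$ is a prism, a ring map $A/p\to V$ sending $d$ to a pseudo-uniformizer of such a $V$ lifts uniquely to a map from $A$ to a valuation prism $W(V)$.

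When $\ms X=\Spec R$ is connected, let $R^+$ be an absolute integral closure of $R$, and let $A^+$ be the perfect prism of its $p$-adic completion. It is transversal, and $A^+/p$ is integrally closed in $(A^+/p)[1/d]$.

\begin{lem}\label{lem:val}\leavevmode
\begin{enumerate}
\item Let $A$ be transversal, $D$ a finite \'etale $A/p$-algebra, $\Omega$ an open and closed subset of $\Spec D[1/d]$, and $z$ a closed point of the closure of $\Omega$ in $\Spec D$. There is a map $D\to V$, with $V$ as above, sending the closed point to $z$ and the generic point into $\Omega$.
\item Let $\ms X=\Spec R$ be connected, $W(V)$ a valuation prism over $\mf X$, and $V\to\kappa$ a local map to a field. Every extension $\psi\colon R^+\to\kappa$ of $R\to V^\sharp\to\kappa$ is induced by a map $A^+\to W(V)$ of prisms over $\mf X$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) As $D$ is $d$-complete, $d$ vanishes at $z$. As $\Omega$ is a quasi-compact open of $\Spec D$, some point of $\Omega$ specializes to $z$. Realize this specialization by a valuation ring with algebraically closed fraction field, and complete $d$-adically. The generic point is replaced by a specialization at which $d\ne0$, and this still lies in $\Omega$.

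(2) Extend $R\to V^\sharp$ to $R^+\to V^\sharp$. Since $R$ is normal, two maps $R^+\to\kappa$ which agree on $R$ differ by an $R$-automorphism of $R^+$. Modify the extension by this automorphism.
\end{proof}

\subsection{A boundedness lemma}\label{ss:bounded}
Let $A$ be transversal. Let $A_1$ be the $p$-adic completion of $A[t]/(pt-d)$, and put $B=A_1[1/p]$. The ring $A_1$ is $p$-torsion-free, and $A_1/p=(A/(p,d))[t]$. So $t$ is a nonzerodivisor, each $A_1/t^n$ is $p$-torsion-free, and $\bigcap_nt^nA_1=0$. As $A_1/t=A/d$, we get
\begin{equation}\label{eq:B}
B/d^n=(A/d^n)[1/p],\qquad A\cap d^nB=d^nA,\qquad \textstyle\bigcap_nd^nB=0 .
\end{equation}
The Frobenius extends to $A_1$ by $\phi(t)=d^p/p+\delta(d)$, which is a unit.

\begin{lem}\label{lem:bounded}
Let $M$ be a finite projective $A$-module with an isomorphism $\Phi\colon\phi^*M[1/d]\to M[1/d]$. If $s\in M\otimes_AB$ satisfies $s=\Phi(\phi^*s)$, then $s\in M[1/p]$.
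\end{lem}
\begin{proof}
For $N\ge2$, let $C_N$ be the image of the map $A[[T]]\to A_1$ with $T\mapsto d^N/p=p^{N-1}t^N$. We have $\phi(A_1)\subseteq C_p$. We also have $\phi(C_N)\subseteq C_{pN}$, because $\phi(d^N/p)-d^{pN}/p\in(p,d)A$. Choose $h\ge1$ with $d^h\Phi(\phi^*M)\subseteq M$.

Since $C_N[1/p]=A[1/p]+d^hC_N[1/p]$, equation \eqref{eq:B} gives $C_N[1/p]\cap d^hB=d^hC_N[1/p]$. Therefore $\phi^*s\in\phi^*M\otimes C_N[1/p]$ implies $s\in M\otimes C_N[1/p]$. By induction, $s\in M\otimes C_{p^n}[1/p]$ for all $n\ge1$. After multiplying $s$ by a power of $p$, we may assume that $s\in M\otimes C_N$ for some $N>h$.

Then $d^hs\in M\otimes C_{pN}$, so
\[
d^hs=m+(d^{pN}/p)\,y,\qquad m\in M,\quad y\in M\otimes C_{pN}.
\]
By \eqref{eq:B} we have $m\in d^hM$, and hence $s\in M\otimes C_{pN-h}$. No new power of $p$ has been introduced, and $pN-h>N$. Iterating, we find $s\in M+d^n(M\otimes B)$ for every $n$. Since $M$ is $d$-complete, \eqref{eq:B} gives $s\in M$.
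\end{proof}

\subsection{Extension of sections}\label{ss:ff}
We now prove Theorem \ref{thm:ff}. By Lemma \ref{lem:inj}, the claim is \'etale local and may be checked after multiplying $s$ by a power of $p$. So we may assume $\mc E=f^*\mc F$. After shrinking and replacing $\ms Z$ by $\ms Z\times\A^n$, we may also assume that $\ms X=\Spec R$ is connected, that $\ms Z$ is affine with \'etale coordinates, and that $f$ is a closed immersion. Write $\wh{\ms Z}=\Spf P$, let $J\subseteq P$ be the ideal of $\mf X$, and choose a Frobenius lift on $P$.

We use the following facts about $F$-crystals on smooth formal schemes (see \cite[Theorem A, \S\S3--4 and \S6]{GR} and \cite{DLMS}).
\begin{enumerate}
\item[(C0)] On a smooth formal scheme over the ring of integers of a $p$-adic field, the \'etale realization is fully faithful.
\item[(C1)] The restriction of $\phi^*\mc F$ to the special fiber is a crystalline $F$-crystal, given by a finite projective $P$-module $N$ with connection and Frobenius. For a transversal prism $A$ over $P$ and a ring map $\alpha\colon P\to A$ lifting $P\to A/d$, there is a natural Frobenius-equivariant isomorphism
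\[
\phi^*\mc F(A)\otimes_AB\simeq N\otimes_{P,\alpha}B.
\]
Different choices of $\alpha$ are related by the Taylor isomorphism.
\item[(C2)] The module $N[1/p]$ has a filtration by subbundles satisfying Griffiths transversality. Over the $d$-adic completion $\wh B$ of $B$, the isomorphism in (C1) identifies $\Phi^{-1}(\mc F(A))\otimes\wh B$ with $\sum_id^{-i}\Fil^iN\otimes_\alpha\wh B$.
\end{enumerate}
The equality in (C2) is independent of $\alpha$ by Griffiths transversality. It therefore holds for all transversal $A$, by flat descent, once it holds for one prism covering the final object.

\medskip
\noindent\textbf{Step 1: an alteration.} By \cite[Theorem 6.5]{dJ} there is a proper surjection $\ms X'\to\ms X$ with $\ms X'$ strictly semistable over the ring of integers $\mc O_L$ of a $p$-adic field. We claim that $s$ comes from a section of $\mc F$ on the full site $\mf X'_\Delta$.

Let $\Spf R'\subseteq\mf X'$ be affine open. Choose $g\in R'$ which is a nonzerodivisor modulo $p$, such that the locus $g\ne0$ is smooth over $\mc O_L$. Let $A$ be the initial prism of a quasiregular semiperfectoid cover of $R'$, and let $A'$ be its completed localization at $g$. By (C0), $s\in\mc F(A')$. By the Hodge--Tate comparison, $A/(p,d)$ is flat over $R'/p$, so it injects into $A'/(p,d)$. Lemma \ref{lem:inj} gives $s\in\mc F(A)$. The descent condition can be checked in $\mc D(\mathbb L)$ by Remark \ref{rem:qsyn}. This proves the claim.

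\medskip
\noindent\textbf{Step 2: values at closed points.} By properness, every valuation prism over $\mf X$ lifts to $\mf X'$. So $s\in\mc F(W(V))$ for all valuation prisms. Write $\mc F(A^+)$ as a summand of a free module. The Witt components of the coordinates of $s$ are elements of $(A^+/p)[1/d]$ which lie in every such $V$. They lie in $A^+/p$, as this ring is integrally closed. Thus $s\in\mc F(A^+)$.

Let $x\in\mf X(\Fp)$ and fix $\psi\colon R^+\to\Fp$ above $x$. Any $x'\in\mf X'(\Fp)$ above $x$ lifts to an $\OC$-point. By Lemma \ref{lem:val}(2), the value of $s$ at $x'$, an element of $\mc F(W)$, is the image of $s\in\mc F(A^+)$ under $\psi$. So this value depends only on $x$.

\medskip
\noindent\textbf{Step 3: a section on the tube.} The $F$-crystal $N$ defines a convergent $F$-isocrystal. Let $X$ be the special fiber of $\ms X$, and let $Y$ be the disjoint union of the irreducible components of the special fiber of $\ms X'$. These components are smooth, so by Step 1 the section $\phi^*s$ gives a Frobenius-invariant section of the isocrystal on $Y$. By Step 2, its two pullbacks to $Y\times_XY$ agree at all closed points, and hence agree. Sections of convergent isocrystals descend along proper surjections \cite[Theorem 4.6]{Ogus}. We obtain a Frobenius-invariant section $\sigma$ of $N$ on the tube $\{|J|<1\}$ of $X$, compatible with the Taylor isomorphism on the tube of $X$ in $\wh{\ms Z}\times\wh{\ms Z}$.

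Let $A$ be a transversal prism over $\mf X$. Since $\alpha(J)\subseteq dA\subseteq pA_1$, the map $\alpha$ extends to $P\langle J/p\rangle[1/p]\to B$. The source is the ring of functions on the affinoid $\{|J|\le|p|\}$ inside the tube. Put
\[
\sigma_A=\alpha^*\sigma\in\phi^*\mc F(A)\otimes_AB .
\]
Compatibility with the Taylor isomorphism shows that $\sigma_A$ is independent of $\alpha$, and so functorial in $A$. Applied to $\phi\circ\alpha$ and $\alpha\circ\phi$, which agree modulo $p$, it shows that $\sigma_A$ is Frobenius-invariant.

\medskip
\noindent\textbf{Step 4: the filtration.} Take a classical point of $\mf X_\eta$ and lift it, after a finite extension, to $\mf X'$. Let $\mf S=W(k')[[u]]$ be a Breuil--Kisin prism for the lifted point. For $A=\mf S$ we have $B\subseteq W(k')[1/p][[u]]$. The elements $\sigma_{\mf S}$ and $\phi^*s$ are Frobenius-invariant, and they agree modulo $u$ by the construction of $\sigma$. Their difference is therefore divisible by $u^{p^n}$ for all $n$, so
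\begin{equation}\label{eq:BK}
\sigma_{\mf S}=\phi^*s=\Phi^{-1}(s).
\end{equation}
By (C2), the value of $\sigma$ at our point lies in $\Fil^0$. As $\mf X_\eta$ is reduced, $\sigma|_{\mf X_\eta}$ lies in $\Fil^0N$.

Let $i\ge0$ and let $\ell$ be a linear form on $N[1/p]$ which kills $\Fil^{-i}N$. By Griffiths transversality, the derivatives of $\ell$ of order at most $i$ kill $\Fil^0N$. Since $\sigma$ is horizontal, all partial derivatives of $\ell(\sigma)$ of order at most $i$ vanish on $\mf X_\eta$. As $\mf X_\eta$ is smooth of characteristic zero, $\ell(\sigma)\in J^{i+1}$. Splitting the filtration, we conclude that
\begin{equation}\label{eq:fil}
\sigma\in\textstyle\sum_{i\ge0}J^i\Fil^{-i}N\qquad\text{on }\{|J|\le|p|\}.
\end{equation}

\medskip
\noindent\textbf{Step 5: conclusion.} Put $s_A=\Phi(\sigma_A)\in\mc F(A)\otimes B[1/d]$. By \eqref{eq:fil}, (C2) and the inclusion $\alpha(J)\subseteq dA$, this element has no pole along $d$. So it lies in $\mc F(A)\otimes B$. The Frobenius invariance of $\sigma_A$ says that $\sigma_A=\phi^*s_A$, whence $s_A=\Phi(\phi^*s_A)$. By Lemma \ref{lem:bounded}, $s_A\in\mc F(A)[1/p]$.

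Evaluated on affinoid perfectoid spaces over $\mf X_\eta$, the $s_A$ define a section of $\mathbb L[1/p]$. By \eqref{eq:BK} it equals $s$ at classical points, and hence everywhere. In particular $s_A=s$ for valuation prisms. For general $A$, a multiple $p^n(s_A-s)$ is a Frobenius-invariant element of $\mc D(\mathbb L)(A)$, that is, a section of a $\Z_p$-local system on $\Spec(A/p)[1/d]$. The locus where it is nonzero modulo $p^m$ is open and closed, and is empty by Lemma \ref{lem:val}(1). So $s=s_A\in\mc F(A)[1/p]$, and Lemma \ref{lem:inj} gives $s\in\mc F(A)$. \qed

\subsection{From vector bundles to parahoric torsors}

\begin{thm}\label{thm:torsor}
Let $\mc G$ be a parahoric group scheme over $\Z_p$, and let $\omega$ be the $\otimes$-functor attached to a $\mc G(\Z_p)$-local system on $\mf X_\eta$. Suppose that $\mc G\to\GL(\Lambda)$ is an immersion, and that $\omega(\Lambda)$ has a model $f^*\mc F$, where $f$ maps $\ms X$ to a smooth $\Z_p$-scheme. Then every $\omega(\xi)$ has an ambient model, and these models form an exact $\otimes$-functor $\Rep(\mc G)\to\Vect^\varphi(\mf X^{\mathrm{tr}}_\Delta)$.
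\end{thm}
\begin{proof}
We may assume that $\ms X=\Spec R$ is connected. The closure $\mc H$ of $\mc G$ in $\GL(\Lambda)$ is a smooth group scheme with neutral component $\mc G$ and the same generic fiber. By \cite[Proposition 1.3.2]{Kis} it is the stabilizer of finitely many tensors. So $Y=\GL(\Lambda)/\mc H$ admits a monomorphism to an affine space, and is quasi-affine by Zariski's main theorem. Its generic fiber is affine. A large finite subrepresentation of $\mc O(Y)$ therefore gives a representation $\Xi$ of $\GL(\Lambda)$ and an equivariant immersion $Y\to\Xi$ which is closed on generic fibers. Let $y\in\Xi$ be the image of the base point.

For a transversal prism $A$, let $\mc I_A$ be the frame bundle of $\mc F(A)$. The functor $\mc D\circ\omega$ gives a reduction of $\mc I_A$ over $A_\et$ to a $\mc G$-torsor $\mc Q_A$. The vector $y$ gives a section of $\omega(\Xi)$. By Theorem \ref{thm:ff}, this defines an element $y_A$ of the $A$-module $\mc I_A\times^{\GL(\Lambda)}\Xi$.

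\emph{Reduction to $\mc H$.} Trivialize $\mc I_A$ locally. Over $A_\et$ the element $y_A$ lies in $Y$. Since $A\subseteq A_\et$, it is an $A$-point of the schematic closure of $Y$. Let $Z_A\subseteq\Spec A$ be the closed set where it is not in $Y$. The formation of $Z_A$ commutes with pullback. We have $Z_A\subseteq V(p,d)$, because $Y[1/p]$ is closed and $A_\et/p=(A/p)[1/d]$.

So $y_A$ defines a reduction of $\mc I_A$ to $\mc H$ on $U_A=\Spec A\smallsetminus V(p,d)$. Its fiber over $p=0$ contains $\mc Q_A/p$ as an open and closed subscheme. Removing the rest of that fiber gives a $\mc G$-torsor on $U_A$. For $A=\Ainf$, every torsor on $U_A$ under a parahoric group scheme is trivial \cite[Theorem 1.1]{Ans}. Since $\Gamma(U_A,\mc O)=A$, a section is a basis of $\mc F(A)$ in which $y_A=y$. Thus $Z_{\Ainf}=\emptyset$.

By Lemma \ref{lem:val}(2), every closed point of $\Spec A^+$ is in the image of some $\Spec\Ainf$, so $Z_{A^+}=\emptyset$. By the same lemma, every valuation prism receives a map from $A^+$, so $Z_{W(V)}=\emptyset$. Lemma \ref{lem:val}(1) now gives $Z_A=\emptyset$ for all $A$. We obtain functorial $\mc H$-torsors $\mc P'_A\subseteq\mc I_A$.

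\emph{Reduction to $\mc G$.} The quotient $\Pi_A=\Spec D$ of $\mc P'_A/p$ by $\mc G$ is finite \'etale over $A/p$, and $\mc Q_A$ gives a section $q$ of it over $(A/p)[1/d]$. We claim that $q$ extends over $A/p$. This is clear for $A^+$, since $A^+/p$ is integrally closed in $(A^+/p)[1/d]$.

In general, write $\Spec D[1/d]=\Omega_1\sqcup\Omega_2$, where $\Omega_1$ is the image of $q$. It suffices to show that the closures of the $\Omega_i$ are disjoint, since the closure of $\Omega_1$ is then finite \'etale of degree one. Suppose that they share a closed point $z$. Choose maps $D\to V_i$ as in Lemma \ref{lem:val}(1), and embed the residue fields of the $V_i$ over $\kappa(z)$ into an algebraically closed field $\kappa$. Put $V_0=V_1\times_\kappa V_2$. This ring is perfect, local, $d$-complete and $d$-torsion-free, so $W(V_0)$ is a transversal prism under $A$.

By Lemma \ref{lem:val}(2) there are maps $A^+\to W(V_i)$ which induce the same map to $\kappa$. They combine to $A^+\to W(V_0)$. This is a map of prisms over $\mf X$, because $W(V_0)/d$ injects into $V_1^\sharp\times V_2^\sharp$. Indeed, the cokernel of $W(V_0)\to W(V_1)\times W(V_2)$ is a submodule of $W(\kappa)$, and so has no $d$-torsion. It follows that $q$ extends to a section of $\Pi_A$ over $V_0$. The map $D\to V_0$ is a second section. The two agree over $V_1$ and differ over $V_2$, which is impossible as $\Spec V_0$ is connected.

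The extended section cuts out a $\mc G$-torsor $\mc P_A\subseteq\mc P'_A$, functorial in $A$, which restricts to $\mc Q_A$ over $A_\et$. Since $\Phi$ preserves $y_A$ and $q$, it identifies $\phi^*\mc P_A[1/d]$ with $\mc P_A[1/d]$. So $\xi\mapsto\mc P\times^{\mc G}\xi$ is an exact $\otimes$-functor whose values are models of the $\omega(\xi)$. They are ambient, because each $\xi[1/p]$ is a summand of the restriction of a representation of $\GL(\Lambda)$.
\end{proof}

\section{Prismatic realization functors at parahoric level}

\subsection{Notation and integral models}\label{ss:models}
We use the notation of \cite[\S2.1 and \S2.3]{IKY}. Thus $(\mb G,\mb X,\mc G)$ is a parahoric Shimura datum, here always of abelian type, and $E$ is the completion of its reflex field $\mb E$ at a $p$-adic place. The level is $\K=\mc G(\Z_p)\K^p$ with $\K^p$ sufficiently small. The group $\mb G^c$ is the quotient of $\mb G$ by the smallest central subtorus such that the center of the quotient has equal split ranks over $\Q$ and $\mathbb R$, and $\mc G^c$ is the corresponding parahoric model. The $\mc G^c(\Z_p)$-local systems on the Shimura varieties are compatible with morphisms of parahoric Shimura data and with the Hecke translations $\Sh_{g\K g^{-1}}\simeq\Sh_\K$, for $g\in\mb G(\A_f)$.

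Let $\ms S_\K$ be the canonical integral model in the sense of \cite{PR24}. It exists for all $p$ and $\mc G$ by \cite[Theorem D]{MW}, which extends \cite{PR24,DvHKZ,DY}. These are normal, flat, separated $\mc O_E$-schemes of finite type, with finite \'etale transition maps as $\K^p$ varies. They are characterized by the following properties.
\begin{enumerate}
\item[(P1)] For a discrete valuation ring $R$ of mixed characteristic over $\mc O_E$, one has $\varprojlim_{\K^p}\ms S_\K(R)=\varprojlim_{\K^p}\Sh_\K(R[1/p])$.
\item[(P2)] The $\mc G^c$-shtuka on the generic fiber extends to $\ms S_\K$.
\item[(P3)] The completion at each $\Fp$-point, with its shtuka, is isomorphic to the tube of the base point in the corresponding integral local Shimura variety.
\end{enumerate}
They are unique and functorial, so morphisms of parahoric Shimura data and Hecke translations extend to them. For Siegel data at hyperspecial level they are the usual moduli schemes.

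\begin{prop}\label{prop:etale}
Let $\beta\colon(\mb G',\mb X',\mc G')\to(\mb G,\mb X,\mc G)$ induce an isomorphism of adjoint groups, with $\mc G'$ and $\mc G$ attached to the same point of the building. Suppose that the source is of Hodge type, that $\mb G=\mb G^c$, and that the local reflex fields agree. Then $\ms S_{\K'}\to\ms S_\K$ is \'etale, and a $\overline\Q_p$-point of the source is integral if its image is.
\end{prop}
\begin{proof}
The map is \'etale on generic fibers. The pullback of the $\mc G$-shtuka is the pushout of the $\mc G'$-shtuka, since this holds generically \cite[\S2.7]{PR24}. A framing of a shtuka on one of the tubes in (P3) is determined by its value at the closed point \cite[\S4.2]{PR24}. So on completions $\beta$ induces the natural map of tubes. This map is an isomorphism when the adjoint groups and the local reflex fields agree \cite[Proposition 5.3.1]{PR22}. Normal flat complete local rings are determined by their $v$-sheaves \cite[Proposition 18.4.1]{SW}, so $\beta$ is \'etale.

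Let $y$ be a point over a finite extension $F$ of $E$ with integral image. Inertia acts trivially on the fiber of the prime-to-$p$ tower over $\beta(y)$. So it acts on the prime-to-$p$ Tate modules of the abelian variety at $y$ through the central subgroup $\ker\beta$, and hence by semisimple elements. After enlarging $F$ it acts unipotently, by the semistable reduction theorem, and so trivially. Then $y$ lifts to the prime-to-$p$ tower over $F^{\mathrm{ur}}$, and (P1) applies.
\end{proof}

\subsection{Covers of Hodge type}
Fix an imaginary quadratic field $\mb M_0$ in which $p$ splits. For a CM field $\mb M\supseteq\mb M_0$, the \emph{Serre group} $(\mb S,\mu)$ is initial among $\Q$-tori with a cocharacter $\mu$ defined over $\mb M$ such that $w=\mu+\bar\mu$ is rational. The lattice $X_*(\mb S)$ has a basis consisting of $w$ and the conjugates $\mu_\tau$, for $\tau\in\mathrm{Hom}_{\mb M_0}(\mb M,\overline\Q)$. The local Galois group at $p$ permutes this basis, so $\mb S_{\Q_p}$ is an induced torus. A \emph{CM type} is a character of $\mb S$ which takes the value $1$ on $w$ and values in $\{0,1\}$ on the $\mu_\tau$. The CM types form a Galois-stable generating set of $X^*(\mb S)$.

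\begin{lem}\label{lem:cover}
Suppose that $\mb G=\mb G^c$, and let $\mb X^+$ be a component of $\mb X$. There are a Hodge embedding $(\mb G',\mb X')\subseteq(\GSp(\mb V),\mf h^\pm)$ and a morphism $\beta\colon(\mb G',\mb X')\to(\mb G,\mb X)$, inducing an isomorphism of adjoint groups and with $\mb X^+\subseteq\beta(\mb X')$, such that:
\begin{enumerate}
\item the reflex field of $(\mb G',\mb X')$ is the CM field $\mb M=\mb E\mb M_0$, and $\mb G'^{\ab}$ with its Hodge cocharacter is the Serre group of $\mb M$;
\item $\mb G'^{\der}$ is a product of simply connected groups and restrictions of scalars of forms of $\mathrm{SO}_{2n}$;
\item the irreducible constituents of $\mb V_{\overline\Q}$ are characters or minuscule representations. They include all CM types and, for each factor $\mathrm{SL}_n$ or $\mathrm{SO}_{2n}$ of $\mb G'^{\der}_{\overline\Q}$, an extension of the standard representation of that factor.
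\end{enumerate}
\end{lem}
\begin{proof}
As $\mb G=\mb G^c$, the torus $\mb G^{\ab}$ is isogenous to the product of a split torus and a torus which is compact over $\mathbb R$. So the weight is rational, $\mb E$ is totally real or CM, and $\mb M$ is a CM field.

Each simple factor of $\mb G^{\ad}$ is a restriction of scalars from a totally real field $\mb F$. Apply \cite[2.3.10]{Del} to the extension $\mb F\mb M_0$ and to the set of its complex embeddings which fix $\mb M_0$ and lie over a compact place. This gives a Hodge-type datum with group $\mb G_i\subseteq\GSp(\mb V_i)$, with the given adjoint group and with reflex field inside $\mb M$. Its derived group is simply connected, except in type $D^{\mathbb H}$, where it is a restriction of scalars of a form of $\mathrm{SO}_{2n}$. By construction, $\mb V_i$ is geometrically a sum of copies of the fundamental representations allowed by \cite[1.3.9 and 2.3.7]{Del}. These are minuscule and include the standard representations in (3).

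Put $\mb G_1=\prod_i\mb G_i$. Since $(\mb G,\mb X)$ is of abelian type, $\mb G_1^{\der}\to\mb G^{\ad}$ factors through $\mb G^{\der}$ \cite[2.3.13]{Del}. By real approximation, we may arrange that a given $h\in\mb X^+$ has the same adjoint projection as a Hodge homomorphism $h_1$ of $\mb G_1$.

Let $\mb P$ be the neutral component of $(\mb G\times_{\mb G^{\ad}}\mb G_1)\times\mb S$, so that $\mb P^{\der}=\mb G_1^{\der}$. Put $h'=(h,h_1,h_{\mb S})$. Let $\mb D\subseteq\mb P^{\ab}$ be the smallest $\Q$-subtorus through which $h'$ factors, and let $\mb G'\subseteq\mb P$ be its preimage. The map $\mb P^{\ab}\to\mb G^{\ab}\times\mb G_1^{\ab}\times\mb S$ has finite kernel. So the Hodge cocharacter of $\mb D$ is defined over $\mb M$ and has rational weight. The universal property gives a surjection $\mb S\to\mb D$, which is inverse to the projection $\mb D\to\mb S$. With $\mb X'$ the conjugacy class of $h'$, this proves (1) and (2), and shows that $\mb G'\to\mb G_1\times\mb S$ is injective.

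Let $\mb V$ be the sum of the $\mb V_i$ and of a rational representation of $\mb S$ whose weights are the CM types. It is faithful, and each summand is a polarizable Hodge structure of type $\{(-1,0),(0,-1)\}$ on which $\mb G'$ acts by similitudes. The similitude characters agree on $h'$, and hence on $\mb D$. So $\mb V$ gives a Hodge embedding satisfying (3).
\end{proof}

\subsection{Integral Hodge immersions}

\begin{prop}\label{prop:immersion}
Let $\mb G'$ and $\mb V$ be as in Lemma \ref{lem:cover}, and put $G=\mb G'_{\Q_p}$ and $V=\mb V_{\Q_p}$. For every parahoric model $\mc G$ of $G$ there is a $\mc G$-stable lattice $\Lambda$ in some $V^{\oplus n}$ such that $\mc G\to\GL(\Lambda)$ is an immersion.
\end{prop}
\begin{proof}
The matrix coefficients of $V$ which lie in $\mc O(\mc G)$ form a lattice, stable under right translation, in a summand of some $V^{\oplus n}$. Add a stable lattice in a complement to obtain $\Lambda$. Let $\mc H$ be the closure of $G$ in $\GL(\Lambda)$. We must show that $\mc G\to\mc H$ is an open immersion, and may extend scalars to $W$. Put $L=W[1/p]$.

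Now $G$ is quasi-split. Let $x$ be a rational point of the building which defines $\mc G$, let $T$ be the centralizer of a maximal split torus whose apartment contains $x$, and choose a Borel subgroup containing $T$. We use the description of $\mc G$ in \cite[\S4]{BT}. It has an open big cell $\mc U^-\times\mc T\times\mc U^+$, where $\mc T$ is the connected N\'eron model of $T$.

Let $\wt L/L$ be a large finite Galois extension, with ring of integers $\wt{\mc O}$. Call a function \emph{regular} if it lies in $\mc O(\mc H)\otimes\wt{\mc O}$. Its coordinates in a $W$-basis of $\wt{\mc O}$ then lie in $\mc O(\mc H)$. Since $\mc G$ is smooth with connected fibers, our choice of $\Lambda$ ensures the following.
\begin{quote}
$(*)$ A matrix coefficient of $V_{\wt L}$ which takes integral values on the $W$-points of the big cell is regular.
\end{quote}

\noindent\textbf{Step 1: reduction to root spaces and the torus.} It suffices to prove:
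\begin{enumerate}
\item[(a)] $\Lie(\mc G)_a$ is saturated in $\End(\Lambda)$ for every relative root $a$;
\item[(b)] $\mc T\to\GL(\Lambda)$ is an immersion.
\end{enumerate}
Indeed, a strictly dominant cocharacter of the split torus defines an open cell $U^-\times Z\times U^+$ of $\GL(\Lambda)$, and the big cell maps to it factor by factor. This cocharacter gives positive gradings on the coordinate rings of the unipotent factors. By (a) and the graded Nakayama lemma, $\mc U^\pm\to U^\pm$ are closed immersions. With (b), the big cell maps to $\mc H$ by a schematically dominant immersion, that is, an open immersion. Translating by $\mc G(W)$, we see that $\mc G\to\mc H$ is \'etale. Being separated and an isomorphism on generic fibers, it is an open immersion.

\medskip
\noindent\textbf{Step 2: non-multipliable roots.} Over $\wt L$ the torus $T$ splits and $x$ is hyperspecial. Let $\wt{\mc G}$ be the corresponding reductive model and $\wt\Lambda\subseteq V_{\wt L}$ a stable lattice. By \cite[\S\S4.2--4.3]{BT}, we have $\mc G(W)\subseteq\wt{\mc G}(\wt{\mc O})$, and $\Lie(\mc G)_a=\Lie(G)_a\cap\Lie(\wt{\mc G})$ if $2a$ is not a root. By $(*)$, the matrix coefficients of $\wt\Lambda$ are regular.

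As $V$ is faithful and minuscule, each absolute coroot takes the value $1$ on some weight. So for Chevalley generators of $\Lie(\wt{\mc G})$, the element $[X_\alpha,X_{-\alpha}]$ acts nontrivially on the reduction of $\wt\Lambda$, and hence so does $X_\alpha$. The sum of the root spaces of $\Lie(\wt{\mc G})$ is therefore saturated in $\End(\wt\Lambda)$. An element of $\Lie(G)_a$ which preserves $\Lambda$ is integral on regular functions, so it preserves $\wt\Lambda$ and lies in $\Lie(\wt{\mc G})$. This proves (a) when $2a$ is not a root.

\medskip
For a quadratic extension $F'/F$ of finite extensions of $L$, put
\[
\epsilon=\max_{z\in F'^\times}|\tr z|/|z|\le1 .
\]

\noindent\textbf{Step 3: multipliable roots.} Such a root $a$ belongs to a factor $\Res_{F/L}\mathrm{SU}(Q)$, where $Q=\bigoplus_{|i|\le m}F'e_i$ and $(e_i,e_j)=\delta_{i,-j}$. The point $x$ corresponds to the norm with $\|e_i\|=\rho_i$, where $\rho_i\rho_{-i}=1$. For some $i\ne0$, the group $\mc U_a(W)$ consists of the maps
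\[
e_0\mapsto e_0-\bar ue_i,\qquad e_{-i}\mapsto e_{-i}+ue_0+ve_i,\qquad\text{with }v+\bar v+u\bar u=0,\quad|v|\rho_i^2\le1 ,
\]
which fix the other $e_j$. The elements $u$ which occur are exactly those with $|u|\rho_i\le\epsilon^{1/2}$, and this fractional ideal is $\Lie(\mc G)_a$ \cite[\S4.3]{BT}.

Change the norm by setting $\|e_0\|=\epsilon^{1/2}$. The formulas show that the multipliable root groups preserve the new norm, and the other root groups do not involve $e_0$. By Lemma \ref{lem:cover}(3), $Q\otimes_{F'}\wt L$ is a constituent of $V_{\wt L}$. The group $\mc T(W)$ acts on its basis $(e_j)$ by units. So by $(*)$, the unit ball of the new norm has regular matrix coefficients. An element of $\Lie(G)_a$ which preserves this ball satisfies $|u|\rho_i\le\epsilon^{1/2}$, as one sees by applying it to $e_0$. This completes the proof of (a).

\medskip
\noindent\textbf{Step 4: splitting the torus.} Write $g\mapsto\bar g$ for $G\to S=\mb S_L$. Define a section $r\colon S\to T$ by sending $w$ to the central cocharacter $\mu_h+\bar\mu_h$, and $\mu_\tau$ to the dominant representative of the $\tau$-conjugate of the class of $\mu_h$. This is Galois-equivariant. For every weight $\chi$ of $V$, the character $\chi\circ r$ is a CM type. By Lemma \ref{lem:cover}(3), the entries of $g\mapsto r(\bar g)\in\GL(V)$ are therefore matrix coefficients of $V$.

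We have $T=T^{\der}\times r(S)$. By Lemma \ref{lem:cover}(2), this is a product of induced tori and of tori $\Res_{F/L}T^1$, where $T^1$ is the norm-one torus of some $F'/F$. There is one torus of the latter kind for each nonsplit orthogonal factor. To prove (b), we find for each factor an immersion of its connected N\'eron model which is given by restrictions of regular functions to $T$.

The weights of $V$ are diagonal matrix coefficients of $\wt\Lambda$, and they generate $X^*(T)$. As $\mc H$ is a group scheme, all characters of $T$ are restrictions of regular functions. This settles the induced factors $\Res_{F/L}\Gm$, since $\mc O_F$ is a direct summand of $\wt{\mc O}$. In particular it settles $S$.

\medskip
\noindent\textbf{Step 5: norm-one tori.} Choose $c\in F'$ with $|c|=\epsilon$. Every $t_0\in T^1(F)$ has the form $z/\bar z$, and $z-\bar z=2z-\tr z$, so $|t_0-1|\le\epsilon$. In the coordinate $y=(t_0-1)/c\in\mc O_{F'}$, the torus $T^1$ has the equation
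\[
\tr(cy)/(c\bar c)+y\bar y=0 .
\]
The linear term is integral. It is also nonzero modulo the maximal ideal: scale an element $z$ with $|\tr z|=\epsilon|z|$ so that $\tr z=c\bar c$, and take $y=z/c$. So the equation defines a flat group scheme over $\mc O_F$ which is smooth at the identity, and hence smooth. Its group of points is $T^1(F)$, so it is the N\'eron model. It remains to show that $(t_0-1)/c$ is the restriction of a regular function.

The orthogonal factor is $\Res_{F/L}\mathrm{SO}(Q,q)$. Here $Q$ is the sum of hyperbolic planes $Fe_i\oplus Fe_{-i}$ and of $Q_0=F'$ with its norm form. The point $x$ corresponds to the norm with $\|e_i\|=\rho_i=\rho_{-i}^{-1}$ and $\|z\|=|z|$ on $Q_0$. Let $\|\cdot\|'$ be obtained by multiplying this norm by $\epsilon$ on $Q_0$. Then $\|v\|'\le\|v\|$ and $|\langle v,v_1\rangle|\le\|v\|'\|v_1\|$. Consider the condition
\begin{equation}\label{eq:disc}
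\|(h-1)v\|\le\|v\|'\qquad\text{for all }v\in Q.
\end{equation}
It is stable under products, and holds for bounded elements of the torus. The integral root groups consist of the Eichler transformations
\[
v\mapsto v+\langle v,e_i\rangle v_1-\langle v,v_1\rangle e_i-q(v_1)\langle v,e_i\rangle e_i,\qquad\|e_i\|\,\|v_1\|\le1,
\]
with $v_1$ in $Q_0$ or in some $Fe_j$, $j\ne\pm i$. These satisfy \eqref{eq:disc} because $|q(v_1)|\le\|v_1\|^2$. Hence, for a $W$-point $g$ of the big cell, the component in $\mathrm{SO}(Q)$ of $h=g\,r(\bar g)^{-1}$ satisfies \eqref{eq:disc}. If $\mathrm{pr}$ denotes the projection to $Q_0$, then $c^{-1}\mathrm{pr}\circ(h-1)$ preserves $\mc O_{F'}$.

Regard $Q\otimes_F\wt L$ as a constituent of $V_{\wt L}$. The ratio of the two weights of $T$ on $Q_0\otimes\wt L$ is $\alpha/\bar\alpha$, for a pair of conjugate roots defined over $F'$. So $t\in\mc T(W)$ acts on $Q_0\otimes\wt L$ as multiplication by $\alpha(t)\in\mc O_{F'}^\times$ times a scalar in $\wt{\mc O}^\times$. In particular it preserves $\mc O_{F'}\otimes_{\mc O_F}\wt{\mc O}$. In a basis of this lattice, the entries of
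\[
\psi(g)=c^{-1}\mathrm{pr}\circ(g-r(\bar g))\big|_{Q_0\otimes\wt L}=c^{-1}\mathrm{pr}\circ(h-1)\circ r(\bar g)\big|_{Q_0\otimes\wt L}
\]
are therefore integral on the big cell. They are matrix coefficients of $V_{\wt L}$ by Step 4, and so are regular by $(*)$. The entries of $r(\bar t)^{-1}$ are integral functions on the connected N\'eron model of $S$, so they too are restrictions of regular functions. For $t\in T$, the operator $\psi(t)\,r(\bar t)^{-1}$ is multiplication by $(t_0-1)/c$. This proves (b).
\end{proof}

\subsection{The realization functor}

\begin{thm}\label{thm:main}
Let $(\mb G,\mb X,\mc G)$ be a parahoric Shimura datum of abelian type at any prime $p$. Every $\omega_{\K,\an}(\xi)$ has a unique ambient model, and these form an exact $\Z_p$-linear $\otimes$-functor
\[
\omega_{\K,\Delta}\colon\Rep(\mc G^c)\to\Vect^\varphi\big((\wh{\ms S}_\K)^{\mathrm{tr}}_\Delta\big).
\]
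As the datum and the level vary, these functors are compatible with morphisms and Hecke translations. Any family of $\otimes$-functors modeling the $\omega_{\K,\an}$ on the transversal sites, with these compatibilities, is equal to this one.
\end{thm}
\begin{proof}
Uniqueness of ambient models and the compatibilities follow from Corollary \ref{cor:glue}. We prove existence in three stages.

First let the group be $\mb G'$ as in Lemma \ref{lem:cover}, with any parahoric model $\mc G'$, and choose $\Lambda\subseteq V^{\oplus n}$ by Proposition \ref{prop:immersion}. Give $\mb V^{\oplus n}\otimes_\Q\mb M_0$ the tensor product of the symplectic form and the positive definite norm form of $\mb M_0$. This is again a Hodge embedding. Since $p$ splits in $\mb M_0$, its $p$-adic completion contains the self-dual stable lattice $\Lambda_0=\Lambda\oplus\Lambda^\vee$, and $\mc G'\to\GL(\Lambda_0)$ is an immersion. By functoriality, $\ms S_{\K'}$ maps to a Siegel moduli scheme, which is smooth over $\Z_p$. The local system $\omega_{\K',\an}(\Lambda_0)$ is the pullback of the Tate module of the universal abelian scheme. This Tate module is the \'etale realization of the dual of the first prismatic cohomology \cite{ALB,GR}. So Theorem \ref{thm:torsor} applies.

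Next suppose $\mb G=\mb G^c$, and choose $\beta$ by Lemma \ref{lem:cover}. As $p$ splits in $\mb M_0$, the local reflex fields agree. For $g\in\mb G(\A_f)$, let $\mc G'_g$ be the parahoric model of $\mb G'_{\Q_p}$ corresponding to $g_p\mc Gg_p^{-1}$. For a small level $\K'_g$ of this type we obtain a map
\[
\ms S_{\K'_g}\to\ms S_{g\K g^{-1}}\simeq\ms S_\K .
\]
By real approximation every complex point of $\Sh_\K$ is represented by some $(x,g)$ with $x\in\mb X^+$. So finitely many of these maps cover the generic fiber. By Proposition \ref{prop:etale} they are \'etale. They also cover the special fiber, by the same proposition, since every closed point lifts to $\overline\Z_p$. By the first stage and Corollary \ref{cor:glue}, ambient models exist. Exactness and compatibility with tensor products can be checked on the cover.

In general, pull back along the morphism to the datum with group $\mb G^c$.

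Finally, let $\omega'$ be another compatible family. For Siegel data at hyperspecial level it agrees with ours by (C0) and Remark \ref{rem:qsyn}. Every representation of $\mc G'$ is, up to isogeny, a summand of the restriction of a representation of $\GSp(\Lambda_0)$. So the values of $\omega'$ are ambient in the first stage. By compatibility they are ambient in the other two stages as well, and Corollary \ref{cor:glue} concludes.
\end{proof}

\section{Syntomic realization and the full prismatic site}

\subsection{The syntomic locus}
Let $x\in\ms S_\K(\Fp)$ and lift it to an $\OC$-point. After trivializing the torsor defined by $\omega_{\K,\Delta}$ on $\Ainf$, its Frobenius is an element $g\in\mc G^c(\Ainf[1/d])$. Let $b_x$ be the image of $g$ in $\mc G^c(W[1/p])$. By Lemma \ref{lem:val}(2), it depends only on $x$, up to Frobenius conjugation by $\mc G^c(W)$. As in the introduction, $x$ is \emph{split} if $b_x\in\mc G^c(W)\lambda(p)^{-1}\mc G^c(W)$ for a cocharacter $\lambda$ of $\mc G^c_W$ in the class of $\mu_h^c$.

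The \'etale realization is de Rham of type $\mu_h^c$ at every parahoric level \cite[Proposition 2.7]{IKY}. So if the lift of $x$ is a classical point, then
\begin{equation}\label{eq:type}
g\in\mc G^c(\BdR)\,\mu^c_h(d)^{-1}\,\mc G^c(\BdR).
\end{equation}

\begin{thm}\label{thm:syn}
Let $\mf U\subseteq\wh{\ms S}_\K$ be open. If $\omega_{\K,\an}|_{\mf U_\eta}$ is the \'etale realization of an exact $\otimes$-functor $\Rep(\mc G^c)\to\Vect(\mf U^\syn)$, then every $\Fp$-point of $\mf U$ is split. Conversely, if these points are split and $\mf U$ is smooth over $\mc O_E$, then $\omega_{\K,\Delta}|_{\mf U}$ lifts uniquely to such a functor.
\end{thm}
\begin{proof}
Suppose that a syntomic model exists. Lift $x$ to a point over the integers of a $p$-adic field. By (C0), the underlying $F$-crystal at this point is $\omega_{\K,\Delta}$. Now restrict to $\OC$. By \cite[Propositions 1.5 and 1.17, and \S1.4]{IKY}, we get a $\Gm$-equivariant $\mc G^c$-torsor $\mc P$ over the Rees algebra $\Ainf[y,t]/(yt-d)$, whose restrictions to $y\ne0$ and $t\ne0$ are glued by $g$.

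The group $\Gm$ acts on the fiber of $\mc P$ at the closed fixed point through a cocharacter of $\mc G^c_{\Fp}$. Since $\mc G^c$ is smooth, this lifts to a cocharacter over $W$, which defines an equivariant structure $\mc P_0$ on the trivial torsor. The scheme of isomorphisms $\mc P_0\to\mc P$ is smooth and affine, and has an invariant point over the closed fixed point. The fixed locus of $\Gm$ on a smooth scheme is smooth, so by Hensel's lemma this point lifts to an invariant section over the locus $y=t=0$, which is $\Spec\OC$. By smoothness and the linear reductivity of $\Gm$, it lifts further modulo each power of $(y,t)$. Each graded piece of the Rees algebra is complete for this filtration, so $\mc P\simeq\mc P_0$. This means that
\[
g\in\mc G^c(\Ainf)\,\lambda(d)^{-1}\,\mc G^c(\Ainf)
\]
for a cocharacter $\lambda$ of $\mc G^c_W$. By \eqref{eq:type} and the Cartan decomposition, $\lambda$ is conjugate to $\mu_h^c$. Specializing to $W$ shows that $x$ is split.

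For the converse, recall that on a smooth formal scheme the forgetful functor from $\Vect(\mf U^\syn)$ is a bi-exact $\otimes$-equivalence onto the $F$-crystals whose Nygaard filtration is locally filtered free, and that this can be tested on Breuil--Kisin prisms \cite[Propositions 1.27 and 1.28]{IKY}. Let $(\mf S,(d))$ be the Breuil--Kisin prism of a small connected affine open of $\mf U$. Fix a representation $\xi$, and let $a_1\le\dots\le a_n$ be the weights of $-\mu_h^c$ on it. It suffices to show that, locally at each maximal ideal of $\mf S$, the Frobenius $\Phi$ of $\omega_{\K,\Delta}(\xi)$ can be brought to the form $\mathrm{diag}(d^{a_1},\dots,d^{a_n})$ by row and column operations.

Every $\OC$-point of $\mf S/d$ lifts to a map of prisms $\mf S\to\Ainf$. Classical points are dense, so by \eqref{eq:type} all $j\times j$ minors of $\Phi$ are divisible by $d^{a_1+\dots+a_j}$. Over a given closed point $x$, the matrix $\Phi$ specializes to $\xi(b_x)$, which has elementary divisors $p^{a_i}$ because $x$ is split. So $d^{-a_1}\Phi$ is integral and has a unit entry. Clearing its row and column gives $\mathrm{diag}(d^{a_1},\Phi')$. The $j\times j$ minors of $\Phi'$ are divisible by $d^{a_2+\dots+a_{j+1}}$, and its specialization has elementary divisors $p^{a_2},\dots,p^{a_n}$. We conclude by induction.
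\end{proof}

\begin{eg}
Take the modular curve with $\mc G$ the Iwahori model of $\GL_2$. At a split point, $pb_x$ is upper triangular modulo $p$ with a nonzero diagonal entry, so the point is ordinary. Thus the model of level $\Gamma_0(p)$, which is regular and carries $\omega_{\K,\Delta}$ on its full prismatic site, has no syntomic realization functor near any supersingular point.
\end{eg}

\subsection{A counterexample on the full site}
Let $p$ be odd, and put $\mc O=\Z_p[\pi]$ with $\pi^2=p$. Let $\mb L=\mb M_0(\sqrt p)$, and let $\tau_1,\tau_2$ be its complex embeddings which fix $\mb M_0$. Let $\mb V$ be an orthogonal sum of three hermitian lines over $\mb L$, with signs $(+,-)$, $(-,+)$ and $(-,+)$ at $(\tau_1,\tau_2)$. Let $\mb G$ be its group of unitary similitudes with rational multiplier, with the usual Shimura datum of PEL type. Then $E=\Q_p(\sqrt p)$. Choose a self-dual lattice $\Lambda_0=\Lambda\oplus\Lambda^\vee$ adapted to the three lines, with $\Lambda\simeq\mc O^3$. Its stabilizer is the parahoric group scheme
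\[
\mc G=\Res_{\mc O/\Z_p}\GL_3\times\Gm .
\]

\begin{thm}\label{thm:counter}
For this datum, $\omega_{\K,\an}$ has no model $\omega'\colon\Rep(\mc G)\to\Vect^\varphi((\wh{\ms S}_\K)_\Delta)$ which is an exact $\otimes$-functor and is compatible both with the prismatic realization on the Siegel moduli scheme for $\GSp(\Lambda_0)$ and with a prismatic realization on the integral model for $\mb G^{\ab}$.
\end{thm}
\begin{proof}
\noindent\textbf{Step 1: a tangent vector.} The model $\ms S_\K$ is the normalization of the closure of $\Sh_\K$ in the PEL moduli scheme of \cite{RZ}. The summand $\Lambda$ corresponds to a $p$-divisible group $H$ with $\mc O$-action, of height $6$ and dimension $3$. The decomposition of $\mb V$ gives a CM point. At its reduction $x$, the group $H$ is a product of three groups of height $2$ and dimension $1$ with $\mc O$-action. Each is isomorphic to the special fiber of the Lubin--Tate group $H_{\mathrm{LT}}$ over $W\otimes\mc O$.

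By Grothendieck--Messing theory \cite[Chapter 3]{RZ}, the moduli scheme is described formally at $x$ by the matrix $Z$ of $\pi$ on $\Lie H$. Here $Z$ is a $3\times3$ matrix near $0$, subject to $Z^2=p$ and the determinant condition. On the generic fiber, $Z$ has eigenvalues $\varpi,\varpi,-\varpi$ for a square root $\varpi\in\mc O_E$ of $p$. Consider the closed subscheme
\[
{\textstyle\bigwedge^2}(Z-\varpi)=0,\qquad\tr Z=\varpi .
\]
It has the same generic fiber. Its special fiber is a hyperplane section of the integral Cohen--Macaulay scheme of matrices of rank at most one, and is smooth away from the origin. So this subscheme is flat with reduced special fiber. It is therefore normal, and describes $\ms S_\K$ at $x$. In particular, every $Z=\varepsilon Z_1$ with $\tr Z_1=0$ is an $\Fp[\varepsilon]$-point of the special fiber of $\ms S_\K$.

Put $(y_1,y_2,y_3)=(1,1,-2)$. Deform the $i$-th factor of $H_x$ to the pullback of $H_{\mathrm{LT}}$ along $\pi\mapsto y_i\varepsilon$. Then $Z=\varepsilon\,\mathrm{diag}(y_i)$, so we obtain a point $x_\varepsilon$ of the special fiber of $\ms S_\K$.

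\medskip
\noindent\textbf{Step 2: a prism.} Let $A_0$ be the $\delta$-subring of $W[1/p][t]$, with $\phi(t)=t^p$, generated by $W[t]$ and $t^2/p$. Its $p$-adic completion is a prism $(A,(p))$ over $\Fp[\varepsilon]$, via $\varepsilon\mapsto t$. The $W$-algebra $A_0$ is generated by $t$ and the homogeneous elements $\delta^n(t^2/p)$, which have degree $2p^n$. So its graded pieces are finite over $W$, and $A\subseteq W[1/p][[t]]$. The piece of degree $3$ is $Wt^3/p$.

The Breuil--Kisin module of $H_{\mathrm{LT}}$ over $(W[[u]],(p-u^2))$ is free of rank one over $W[[u]]\otimes\mc O$. Its Frobenius is a proper non-unit factor of $p-u^2=(\pi-u)(\pi+u)$. The sign plays no role, and we write it as $\pi-u$ times a unit. Pull back along the maps of prisms $u\mapsto[y_i]t$. We find that the prismatic Dieudonn\'e module $M$ of $H_{x_\varepsilon}$ over $A$ is free of rank $3$ over $A\otimes\mc O=A\oplus A\pi$. The Frobenius of $\bigwedge^3_{A\otimes\mc O}M$ is a unit times
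\[
\theta=\prod_i(\pi-[y_i]t)=-(pe_1t+e_3t^3)+(p+e_2t^2)\pi ,
\]
where the $e_j$ are the elementary symmetric functions of the $[y_i]$. Now $\pi^3(A\otimes\mc O)=p^2A\oplus pA\pi$. Since $e_3$ is a unit and $t^3\notin p^2A$, we have
\begin{equation}\label{eq:theta}
\theta\notin\pi^3(A\otimes\mc O),\qquad\text{while}\qquad\theta|_{t=0}=\pi^3 .
\end{equation}

\medskip
\noindent\textbf{Step 3: the contradiction.} Suppose that $\omega'$ exists. By compatibility with the Siegel case, $\omega'(\Lambda_0^\vee)$ is the prismatic Dieudonn\'e crystal of the universal abelian scheme. It has two actions of $\mc O_{\mb L}\otimes\Z_p$, the geometric one and the one defined by $\omega'$. They have the same \'etale realization, so they agree on $\Ainf$ at the CM point, and hence on $W$ at $x$. They then agree on $A$, since a Frobenius-equivariant map over $W[1/p][[t]]$ which vanishes at $t=0$ is zero. Therefore
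\[
\omega'\big({\textstyle\bigwedge^3_{\mc O}}\Lambda^\vee\big)(A)={\textstyle\bigwedge^3_{A\otimes\mc O}}M,
\]
where $\Lambda^\vee$ now denotes the contragredient of $\Lambda$.

This representation factors through the parahoric model of $\mb G^{\ab}_{\Q_p}$. The integral model for $\mb G^{\ab}$ is finite \'etale over the integers of its local reflex field, so the image of $x_\varepsilon$ in it factors through $\Spec\Fp$. Hence $\bigwedge^3M$, with its $\mc O$-action and Frobenius, is a base change from $W$. Then $\theta$ generates the ideal $(\pi^m)$ for some $m$, and setting $t=0$ gives $m=3$. This contradicts \eqref{eq:theta}.
\end{proof}

\begin{rem}
The ring $\Fp[\varepsilon]$ is quasi-syntomic. So flatness over $\Z_p$ is needed in the statement that $\omega_{\K,\Delta}$ gives functorial $F$-crystals with $\mc G^c$-structure on quasi-syntomic formal schemes over $\wh{\ms S}_\K$.
\end{rem}

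\begin{thebibliography}{DvHKZ24}
\bibitem[ALB23]{ALB} J.~Ansch\"utz and A.-C. Le Bras, Prismatic Dieudonn\'e theory, Forum Math. Pi 11 (2023), e2.
\bibitem[Ans22]{Ans} J.~Ansch\"utz, Extending torsors on the punctured $\Spec(A_{\mathrm{inf}})$, J. Reine Angew. Math. 783 (2022), 227--268.
\bibitem[BL22]{BL} B.~Bhatt and J.~Lurie, Absolute prismatic cohomology, arXiv:2201.06120.
\bibitem[BS23]{BS} B.~Bhatt and P.~Scholze, Prismatic $F$-crystals and crystalline Galois representations, Camb. J. Math. 11 (2023), 507--562.
\bibitem[BT84]{BT} F.~Bruhat and J.~Tits, Groupes r\'eductifs sur un corps local II, Publ. Math. IH\'ES 60 (1984).
\bibitem[Dan22]{Dan} P.~Daniels, Canonical integral models for Shimura varieties defined by tori, arXiv:2207.09513.
\bibitem[Del79]{Del} P.~Deligne, Vari\'et\'es de Shimura: interpr\'etation modulaire, et techniques de construction de mod\`eles canoniques, Proc. Sympos. Pure Math. 33, Part 2 (1979), 247--289.
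\bibitem[dJ96]{dJ} A.~J. de Jong, Smoothness, semi-stability and alterations, Publ. Math. IH\'ES 83 (1996), 51--93.
\bibitem[DL21]{DL} H.~Du and T.~Liu, A prismatic approach to $(\varphi,\hat G)$-modules and $F$-crystals, arXiv:2107.12240.
\bibitem[DLMS24]{DLMS} H.~Du, T.~Liu, Y.~S. Moon and K.~Shimizu, Completed prismatic $F$-crystals and crystalline $\Z_p$-local systems, Compos. Math. 160 (2024), 1101--1166.
\bibitem[DvHKZ24]{DvHKZ} P.~Daniels, P.~van Hoften, D.~Kim and M.~Zhang, On a conjecture of Pappas and Rapoport, arXiv:2403.19771.
\bibitem[DY24]{DY} P.~Daniels and A.~Youcis, Canonical integral models of Shimura varieties of abelian type, arXiv:2402.05727.
\bibitem[GR24]{GR} H.~Guo and E.~Reinecke, A prismatic approach to crystalline local systems, Invent. Math. 236 (2024), 17--164.
\bibitem[IKY23]{IKY} N.~Imai, H.~Kato and A.~Youcis, The prismatic realization functor for Shimura varieties of abelian type, arXiv:2310.08472.
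\bibitem[IKY24]{IKYT} N.~Imai, H.~Kato and A.~Youcis, A Tannakian framework for prismatic $F$-crystals, arXiv:2406.08259.
\bibitem[Kis10]{Kis} M.~Kisin, Integral models for Shimura varieties of abelian type, J. Amer. Math. Soc. 23 (2010), 967--1012.
\bibitem[KMS22]{KMS} M.~Kisin, K.~Madapusi Pera and S.~W. Shin, Honda--Tate theory for Shimura varieties, Duke Math. J. 171 (2022), 1559--1614.
\bibitem[KP18]{KP} M.~Kisin and G.~Pappas, Integral models of Shimura varieties with parahoric level structure, Publ. Math. IH\'ES 128 (2018), 121--218.
\bibitem[KPZ24]{KPZ} M.~Kisin, G.~Pappas and R.~Zhou, Integral models of Shimura varieties with parahoric level structure, II, preprint, 2024.
\bibitem[KZ21]{KZ} M.~Kisin and R.~Zhou, Independence of $\ell$ for Frobenius conjugacy classes attached to abelian varieties, arXiv:2103.09945.
\bibitem[Li26]{Li} X.~Li, On the arithmetic Siegel--Weil formula for orthogonal Shimura varieties over a general totally real field, arXiv:2610.31173.
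\bibitem[Lov17]{Lov} T.~Lovering, Integral canonical models for automorphic vector bundles of abelian type, Algebra Number Theory 11 (2017), 1837--1890.
\bibitem[MW26]{MW} S.~Mao and P.~Wu, Canonical extensions of $p$-adic shtukas on toroidal compactifications of Shimura varieties, arXiv:2605.30086.
\bibitem[MY26]{MY} K.~Madapusi and A.~Youcis, On canonicity for integral models of Shimura varieties with hyperspecial level, arXiv:2604.06442.
\bibitem[Ogu84]{Ogus} A.~Ogus, $F$-isocrystals and de Rham cohomology II: convergent isocrystals, Duke Math. J. 51 (1984), 765--850.
\bibitem[Pap23]{Pap} G.~Pappas, On integral models of Shimura varieties, Math. Ann. 385 (2023), 2037--2097.
\bibitem[PR22]{PR22} G.~Pappas and M.~Rapoport, On integral local Shimura varieties, arXiv:2204.02829.
\bibitem[PR24]{PR24} G.~Pappas and M.~Rapoport, $p$-adic shtukas and the theory of global and local Shimura varieties, Camb. J. Math. 12 (2024), 1--164.
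\bibitem[RZ96]{RZ} M.~Rapoport and Th.~Zink, Period spaces for $p$-divisible groups, Ann. of Math. Stud. 141, Princeton University Press, 1996.
\bibitem[SW20]{SW} P.~Scholze and J.~Weinstein, Berkeley lectures on $p$-adic geometry, Ann. of Math. Stud. 207, Princeton University Press, 2020.
\end{thebibliography}
\end{document}
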